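\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{rmk}{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LG}{\mathbb{LG}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Models of the space of complete quadrics]{Birational models of the space of complete quadrics as moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

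\begin{abstract}
We show that, for every $n$, every model of the space $X_n$ of complete quadrics in $\PP^n$ is a moduli space. The objects are equivariant quasimaps from chains of rational curves to a Lagrangian Grassmannian, and each effective divisor gives an explicit stability condition. We list the $2^{n+1}-n-2$ walls and describe the objects that are exchanged across them. Finally, we classify and count the smooth models. Exactly $\binom{n-1}{\lfloor (n-1)/2\rfloor}$ of them are small modifications of $X_n$.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The space $X_n$ of complete quadrics goes back to the enumerative work of Chasles and Schubert. It compactifies the variety of smooth quadrics in $\PP^n$ by adding $n$ divisors $E_1,\dots,E_n$. A general point of $E_i$ is a quadric of rank $i$ together with a smooth quadric in its singular locus. Each effective divisor $D$ defines a \emph{model}
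$$X_n(D)=\mathrm{Proj}\Big(\bigoplus_{l\ge0}H^0(X_n,lD)\Big).$$
In the spirit of the Hassett--Keel program for curves, one would like to know what these models parametrize.

\medskip
Lozano Huerta took up this problem in \cite{LH}. His main theorem concerns quadric surfaces. It divides the effective cone of $X_3$ into eight chambers and interprets some of the models, among them the flip $X_3^+$, as moduli spaces. For arbitrary $n$ he treats the generators $H_1,\dots,H_n$ of the nef cone. Massarenti \cite{MAS} later showed that the eight chambers are those of the stable base locus decomposition, and that $X_3$ has nine Mori chambers. He also computed the movable cone of $X_n$ and generators of its Cox ring. As far as we know, for $n\ge4$ only models defined by nef divisors have been interpreted as moduli spaces.

\medskip
In this paper we solve the problem for all $n$ and all $D$. We use one class of objects, which we call \emph{quasi-orbits}, and let the stability condition depend on $D$.

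\begin{thmA}
Let $n\ge2$ and let $D$ be any effective divisor on $X_n$. The $D$-semistable quasi-orbits form a normal irreducible algebraic stack $\cQ_n(D)$, in which the smooth quadrics are open and dense, and $X_n(D)$ is its good moduli space. If $D$ lies in the interior of a Mori chamber, then $\cQ_n(D)$ is a Deligne--Mumford stack with coarse moduli space $X_n(D)$.
\end{thmA}

We do not need to normalize the moduli space or to select a component of it. Our starting point is the theorem of Thaddeus \cite{THA} that complete quadrics are chains of $\Gm$-orbits in a Lagrangian Grassmannian. We obtain the other models by allowing such chains to acquire base points.

\medskip
Let us give the definitions. Put $N=n+1$, and let $V$ be an $N$-dimensional vector space with a volume form. Let $W_k\subset\Hom(\wedge^kV,\wedge^kV^*)$ be the span of the maps $\wedge^kQ$, for symmetric $Q:V\to V^*$. Thus $W_0=W_N=\CC$. In its Pl\"ucker embedding, the Grassmannian $\LG$ of Lagrangian subspaces of $V\oplus V^*$ is the closure of the set of points
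$$[1:Q:\wedge^2Q:\dots:\wedge^NQ]\in\PP(W),\qquad W=W_0\oplus\dots\oplus W_N .$$
The group $\Gm$ acts with weight $k$ on $W_k$, and a smooth quadric is the same as a general orbit in $\LG$. Denote by $\widehat{\LG}\subset W$ the affine cone. Let $\Gamma\subset W\times W\times\PP^1$ be the cone over the closed graph of the action, that is, the closure of
$$\{(w,\ \lambda\,(t\cdot w),\ t)\ :\ w\in\widehat{\LG},\ \lambda\in\CC^*,\ t\in\Gm\}.$$

A \emph{chain} is a nodal curve $C=C_1\cup\dots\cup C_h$, where $C_\alpha\cong\PP^1$ and $\infty\in C_\alpha$ is glued to $0\in C_{\alpha+1}$. Its \emph{ends} are $0\in C_1$ and $\infty\in C_h$. The group $\Gm$ acts on each component by multiplication, and $C^\circ$ denotes the complement of the fixed points. Two points $x,x'\in C^\circ$ have a ratio $x'/x\in\PP^1$. It is $t$ if $x'=tx$, and it is $\infty$ or $0$ if $x'$ lies on a later or an earlier component than $x$. A \emph{polarization} of $C$ is an ample $\Gm$-linearized line bundle $L$ of degree $N$, with trivial action on the fiber over the first end. The \emph{height} of a fixed point is the degree of $L$ on the part of $C$ that precedes it.

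\begin{defn}\label{QO}
A \emph{quasi-orbit} is a polarized chain $(C,L)$ with an equivariant homomorphism $\psi:L^{-1}\to W\otimes\OO_C$ such that
\begin{itemize}
\item[(i)] $\psi$ takes values in $\widehat{\LG}$ and does not vanish at the ends of $C$;
\item[(ii)] $(\psi(x),\psi(x'),x'/x)\in\Gamma$ for all $x,x'\in C^\circ$.
\end{itemize}
Its \emph{type} is the pair $(I,J)$ of subsets of $\{1,\dots,n\}$, where $I$ is the set of heights of the nodes and $J$ is the set of $j$ for which the $W_j$-component of $\psi$ is identically zero.
\end{defn}

Condition (i) says that $\psi$ is a quasimap to $\LG$ in the sense of Drinfeld, except that it may vanish at nodes and on whole components. Condition (ii) extends equivariance to the values $t=0,\infty$. Concretely, each component on which $\psi$ is not zero gives a quadric in a linear subspace of $\PP^n$, and (ii) says that each of these subspaces lies in the singular locus of the preceding quadric (Proposition \ref{POINTS}). For a complete quadric, each subspace is the whole singular locus.

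\begin{defn}\label{STAB}
Let $D=\sum a_iE_i$ be a real divisor class. A quasi-orbit of type $(I,J)$ is \emph{$D$-semistable} if there is a concave piecewise linear function $f$ on $[0,N]$, with $f(0)=f(N)=0$, such that
\begin{itemize}
\item[(a)] $f(i)\le a_i$ for $1\le i\le n$, with equality for $i\in I$;
\item[(b)] all corners of $f$ are integers that do not belong to $J$.
\end{itemize}
\end{defn}

\noindent
\textit{Example:} For ample $D$, the semistable quasi-orbits are those without base points, and we recover the description of Thaddeus. For $n=3$, the flip $X_3\dashrightarrow X_3^+$ removes the chains with nodes at heights $1$ and $3$. It replaces them by chains with a base point at a node of height $2$.

\medskip
The stability condition changes when an object with infinitely many automorphisms becomes semistable. Let $R=(k_0<t_1<k_1<\dots<t_m<k_m)$, with $m\ge1$, be a sequence of integers in $[0,N]$. There are $2^{n+1}-n-2$ such sequences. A \emph{rosary} of shape $R$ is a quasi-orbit of type
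$$I_R=\{k_0,t_1,\dots,t_m,k_m\}\setminus\{0,N\},\qquad J_R=\{j:k_0<j<k_m\}\setminus\{k_1,\dots,k_{m-1}\}.$$
It has $m+1$ consecutive components on which the map to $\LG$ is constant, joined at base points. Let $\mathrm{Wall}(R)$ be the cone of classes for which it is semistable. Let $c_R$ be the continuous function that vanishes outside $[k_0,k_m]$ and at every $k_i$, has corners only at $k_0,t_1,\dots,t_m,k_m$, and satisfies $c_R(t_1)=1$. We view it as a linear form on divisor classes by $\langle c_R,H_j\rangle=c_R(j)$.

\begin{thmB}
The cone $\mathrm{Wall}(R)$ spans the hyperplane $c_R=0$. The Mori chambers of $X_n$ are the closures of the connected components of $\mathrm{Eff}(X_n)\setminus\bigcup_R\mathrm{Wall}(R)$.

Suppose that $D_0$ lies on $\mathrm{Wall}(R)$ and on no other wall. Let $c=\pm c_R$, and let $D$ be close to $D_0$ with $\langle c,D\rangle>0$. Then $\cQ_n(D)$ is obtained from $\cQ_n(D_0)$ by removing the quasi-orbits whose type satisfies
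$$I\supset\{i:\langle c,E_i\rangle>0\}\quad\text{and}\quad J\supset\{j:\langle c,H_j\rangle>0\}.$$
\end{thmB}

The moduli problem also determines which models are smooth. We count models together with the birational contraction from $X_n$ that defines them. For $1\le p<r\le n$, put
$$K_{p,r}=\Big\{\sum_{j=p}^rd_jH_j\ :\ d_p,d_r\ge0,\quad d_j+2d_{j+1}\ge0,\quad 2d_j+d_{j+1}\ge0\quad(p\le j<r)\Big\}.$$

\begin{thmC}
The smooth birational models of $X_n$ are the projective spaces $X_n(H_1)$ and $X_n(H_n)$, and the models of the general classes in the cones $K_{p,r}$. Each of them is a fine moduli space of quasi-orbits. Their number is
$$2+\sum_{k=1}^{n-1}(n-k)\binom{k}{\lfloor k/2\rfloor}.$$
Exactly $\binom{n-1}{\lfloor (n-1)/2\rfloor}$ of them, including $X_n$, are small modifications of $X_n$, and the union of their nef cones is $K_{1,n}$.
\end{thmC}

For $n=2,\dots,6$ there are thus $3,6,12,24,46$ smooth models, of which $1,2,3,6,10$ are small modifications.

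\medskip
Section \ref{COX} gives equations for the Cox ring of $X_n$. Section \ref{CHAINS} describes families of chains and individual quasi-orbits. Theorems A and B are proved in Sections \ref{PROOFA} and \ref{WALLS}. Section \ref{SING} gives a smoothness criterion, from which Section \ref{PROOFC} derives Theorem C. Section \ref{HIST} discusses related work and complete collineations. The ground field is $\CC$, and an interval of indices always consists of integers.

\section{Equations for the Cox ring}\label{COX}

\noindent
In this section $n\ge1$. Recall that $X_n$ is the closure of the set of points $([Q],[\wedge^2Q],\dots,[\wedge^nQ])$ in $\prod_{k=1}^n\PP(W_k)$, and that $H_k$ is the pullback of the hyperplane class of $\PP(W_k)$. We use the following results of De Concini and Procesi \cite{DCP}. The variety $X_n$ is smooth, the $H_k$ form a basis of its Picard group, and
$$E_i=2H_i-H_{i-1}-H_{i+1},\qquad H_0=H_N=0 .$$
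For $\lambda=\sum u_jH_j$ with $u_j\in\ZZ_{\ge0}$, let $V_\lambda$ be the Schur module of $V^*$ whose diagram has $2u_j$ columns of length $j$. Then, as $SL(V)$-modules \cite[Theorem 8.3]{DCP},
\begin{equation}\label{SECTIONS}
H^0(X_n,D)\cong\bigoplus_{\lambda\,:\ D-\lambda\,\in\,\sum\ZZ_{\ge0}E_i}V_\lambda^* .
\end{equation}
By diagonalizing $Q$, one sees that $W_k$ is spanned by the tensors $\xi\otimes\xi$ with $\xi\in\wedge^kV^*$ decomposable. Hence $W_k=V_{H_k}$.

For any vector space $U$, define $e:\wedge^iU\otimes\wedge^jU\to\wedge^{i-1}U\otimes\wedge^{j+1}U$ by
$$e(u_1\wedge\dots\wedge u_i\otimes\eta)=\sum_a(-1)^{a-1}u_1\wedge\dots\widehat{u_a}\dots\wedge u_i\otimes u_a\wedge\eta .$$
This map is natural in $U$, so
\begin{equation}\label{NAT}
e\circ(\wedge^iQ\otimes\wedge^jQ)=(\wedge^{i-1}Q\otimes\wedge^{j+1}Q)\circ e .
\end{equation}

\begin{defn}
Let $Z=Z(V)\subset\mathbb A^n\times W_1\times\dots\times W_n$ be the scheme of points $(s,q)$ that satisfy
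\begin{equation}\label{REL}
e\circ(q_i\otimes q_j)=s_i\cdots s_j\,(q_{i-1}\otimes q_{j+1})\circ e\qquad(1\le i\le j\le n),
\end{equation}
where $q_0=q_N=1$.
\end{defn}

We give $q_k$ degree $H_k$ and $s_i$ degree $E_i$. Equivalently, an element $c=(c_1,\dots,c_n)$ of $\TT=\Gm^n$ multiplies $q_k$ by $c_k$ and $s_i$ by $c_i^2/(c_{i-1}c_{i+1})$, where $c_0=c_N=1$.

Put $\sigma_k=\prod_{1\le i<k}s_i^{k-i}$, so that $\sigma_{k+1}/\sigma_k=s_1\cdots s_k$. For $i=1$, equation \eqref{REL} reads $q_1(v)\wedge q_j(\eta)=s_1\cdots s_j\,q_{j+1}(v\wedge\eta)$. Together with \eqref{NAT}, this shows that where all $s_i$ are invertible, \eqref{REL} is equivalent to
\begin{equation}\label{OPEN}
q_k=\sigma_k^{-1}\wedge^kq_1\qquad(0\le k\le N).
\end{equation}

Chiriv\`i and Maffei \cite{CM} proved that the Cox ring of a complete symmetric variety has a presentation by straightening relations; see also \cite{BRI}, \cite{MAS}. We need the explicit form \eqref{REL}.

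\begin{prop}\label{COXRING}
The graded ring $A=\CC[Z]$ is isomorphic to the Cox ring of $X_n$.
\end{prop}

\begin{proof}
The Cox ring is the ring of regular functions on the $\TT$-torsor $\widehat X_n\subset\prod(W_k\setminus0)$ over $X_n$. Over the smooth quadrics, the equations $\wedge^kq_1=\sigma_kq_k$ define invertible functions $\sigma_k$ of degree $kH_1-H_k$. Then $s_k=\sigma_{k-1}\sigma_{k+1}/\sigma_k^2$ is a rational section of $\OO(E_k)$ whose divisor is supported on the boundary. The classes $E_i$ are linearly independent, so this divisor is $E_k$ and $s_k$ is regular. The functions $s,q$ satisfy \eqref{OPEN} on a dense set, hence \eqref{REL} everywhere. We obtain a graded $SL(V)$-equivariant map $A\to\mathrm{Cox}(X_n)$.

Let $\Delta_j\in W_j^*$ be a highest weight vector. The monomials in the $s_i$ and the $\Delta_j$ are nonzero in the Cox ring, and they give a highest weight vector in each summand of \eqref{SECTIONS}. So the map is surjective.

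Put $\bar A=A/(s_1,\dots,s_n)$. The degrees of the generators lie in a pointed cone, so $\dim A_D\le\sum_\lambda\dim\bar A_\lambda$, where $\lambda$ runs over the same set as in \eqref{SECTIONS}. It remains to prove that $\dim\bar A_\lambda\le\dim V_\lambda$.

Write $\lambda=H_{k_1}+\dots+H_{k_l}$ with $k_1\le\dots\le k_l$. The dual of $\bar A_\lambda$ is a subspace of
$$W_{k_1}\otimes\dots\otimes W_{k_l}\subset\wedge^{k_1}V^*\otimes\wedge^{k_1}V^*\otimes\dots\otimes\wedge^{k_l}V^*\otimes\wedge^{k_l}V^* .$$
This subspace is killed by $e$ applied to any two adjacent factors. For two factors in the same $W_k$, this holds because $e(\xi\otimes\xi)=0$ for decomposable $\xi$. For the other adjacent pairs it follows from \eqref{REL} with $s=0$, since the elements of $W_k$ are symmetric tensors.

The tensor product on the right is a weight space for $\mathfrak{gl}_{2l}$ in $\wedge(V^*\otimes\CC^{2l})$. If we number the factors from right to left, the maps $e$ are, up to sign, the simple raising operators. Skew Howe duality \cite[Theorem 4.1.1]{HOWE} states that $\wedge(V^*\otimes\CC^{2l})=\bigoplus_\mu S_\mu V^*\otimes S_{\mu'}\CC^{2l}$, where $\mu'$ is the transpose of $\mu$. Therefore the common kernel of the maps $e$ is one copy of $V_\lambda$.
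\end{proof}

By the general properties of Cox rings \cite[\S\S1.5--1.6]{ADHL}, it follows that $Z$ is a normal variety of dimension $\binom{N+1}{2}+N-2$, and that $Z\setminus\widehat X_n$ has codimension at least two.

\section{Chains and quasi-orbits}\label{CHAINS}

\noindent
A \emph{family of polarized chains} is a flat, proper, finitely presented morphism $\pi:C\to S$, with a $\Gm$-action over $S$ and a linearized line bundle $L$, whose geometric fibers are polarized chains. A section $y$ of $L^l$ has \emph{weight} $k$ if $y(t\cdot\xi)=t^ky(\xi)$ as a function on the total space of $L^{-1}$. The following description is modeled on Blume's treatment of chains with a divisor \cite{BLU}.

\begin{lemma}\label{FAMILY}
For a family of polarized chains, $\pi_*L$ is a direct sum of line bundles of weights $0,\dots,N$. If $y_0,\dots,y_N$ generate them, then there are unique functions $s_1,\dots,s_n$ on $S$ such that the $y_k$ identify $C$ with the subscheme of $\PP^N_S$ defined by
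\begin{equation}\label{CURVE}
y_{i-1}y_{j+1}=s_i\cdots s_j\,y_iy_j\qquad(1\le i\le j\le n).
\end{equation}
Conversely, for any functions $s_i$ these equations define a family of polarized chains. A fiber has a node of height $i$ exactly when $s_i$ vanishes.
\end{lemma}

\begin{proof}
Consider first a single chain. On a component whose fixed points have heights $i<i'$, the sections of $L^l$ are spanned by monomials of weights $li,\dots,li'$. It follows that $H^1(C,L^l)=0$ for $l\ge0$, and that each weight $0,\dots,lN$ occurs once in $H^0(C,L^l)$. Call a monomial \emph{balanced} if it has the form $y_k^\alpha y_{k+1}^\beta$. There is one balanced monomial of each degree and weight, and it is nonzero on the component with $i\le k<i'$. By cohomology and base change, the balanced monomials form a basis of $\bigoplus_l\pi_*L^l$ in any family.

In particular $y_{i-1}y_{i+1}=s_iy_i^2$ for a unique $s_i$. We prove \eqref{CURVE} by induction on $j-i$. For $i<j$, put $k=\lfloor(i+j)/2\rfloor$. The product of the equations for $(i,k)$ and $(k+1,j)$ is the equation for $(i,j)$ multiplied by $y_ky_{k+1}$. Both sides of the equation for $(i,j)$ are multiples of the same monomial, $y_k^2$ or $y_ky_{k+1}$. This monomial stays balanced after multiplication by $y_ky_{k+1}$, so the factor can be cancelled.

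The equations \eqref{CURVE} reduce every monomial to a multiple of a balanced one, since each step lowers the sum of the squares of the indices. Hence they generate all relations in $\bigoplus_l\pi_*L^l$, and they define $C$.

For the converse we may take $S=\mathbb A^n$. The algebra defined by \eqref{CURVE} is spanned over $\CC[s]$ by the balanced monomials. The substitution $y_k=\sigma_kuz^k$ shows that they are independent, so the family is flat. Fix a point $s$, and let $i<i'$ be consecutive elements of $\{0,N\}\cup\{k:s_k=0\}$. The equations cut out a rational normal curve in the coordinate subspace with coordinates $y_i,\dots,y_{i'}$. These curves form a polarized chain, and the balanced monomials are independent on it. So this chain is the whole fiber.
\end{proof}

The open sets $O_k=\{y_ky_{k+1}\ne0\}$, for $0\le k\le n$, cover $C^\circ$, and each is faithfully flat over $S$. Put $z_k=y_{k+1}/y_k$. We define the ratio $C^\circ\times_SC^\circ\to\PP^1$ in a family by
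\begin{equation}\label{RATIO}
x/x'=s_{k+1}\cdots s_l\,\frac{z_k(x)}{z_l(x')}\qquad(x\in O_k,\ x'\in O_l,\ k\le l)
\end{equation}
and by $x'/x=(x/x')^{-1}$. On each fiber this is the ratio of the Introduction. The formulas agree on overlaps and do not depend on the choice of the $y_k$. Indeed, it suffices to check this for the family over $\mathbb A^n$, where it holds on the dense set of irreducible fibers.

A \emph{family of quasi-orbits} is now defined as in Definition \ref{QO}. The morphisms in (i) and (ii) are required to factor through the closed subschemes $\widehat{\LG}$ and $\Gamma$. Isomorphisms are equivariant isomorphisms of pairs $(C,L)$ that preserve $\psi$. We denote the resulting stack by $\cQ_n$.

\medskip
Next we describe the points of $\cQ_n$. A Lagrangian subspace $\Lambda\subset V\oplus V^*$ is the same as a pair $(U,Q)$, where $U\subset V$ is a subspace and $Q$ is a symmetric form on $U$:
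$$\Lambda=\{(v,\phi):v\in U,\ \phi|_U=Q(v,\cdot)\}.$$
We have $\Lambda\cap V=\ker Q$ and $t\cdot(U,Q)=(U,tQ)$. By diagonalizing, one sees that the Pl\"ucker vector of $\Lambda$ has a nonzero $W_k$-component exactly when $\codim_VU\le k\le\codim_V\ker Q$. We call the maximal intervals contained in $J$ the \emph{gaps} of the pair $(I,J)$.

\begin{prop}\label{POINTS}
Let $(C,L,\psi)$ be defined over $\CC$ and satisfy \textup{(i)}. For each component $C_\alpha$ on which $\psi$ is not zero, let $(U_\alpha,Q_\alpha)$ be the image of a point of $C_\alpha\cap C^\circ$. Then \textup{(ii)} holds if and only if $U_\beta\subset\ker Q_\alpha$ whenever $\alpha<\beta$.

A pair $(I,J)$ is the type of a quasi-orbit if and only if each gap meets $I$.
\end{prop}

\begin{proof}
The variety $\Gamma$ is stable under scaling either vector and under $(w,w',t)\mapsto(w',w,1/t)$. It contains $(0,w',t)$ for all $w'\in\widehat{\LG}$ and $t\in\PP^1$. For two points on the same component, (ii) follows from equivariance. So we must show that the Pl\"ucker vectors of $\Lambda=(U,Q)$ and $\Lambda'=(U',Q')$ lie in the fiber of $\Gamma$ over $\infty$ exactly when $U'\subset\ker Q$.

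If $\Lambda'=t\Lambda$ and $(v,\phi)\in\Lambda'$, then $(v,t^{-1}\phi)\in\Lambda$. This is a closed condition on $(\Lambda,\Lambda',t^{-1})$, and for $t=\infty$ it says that $U'\subset\ker Q$. Conversely, suppose that $U=V_1\oplus V_2\oplus U'$ and $\ker Q=V_2\oplus U'$. Choose a nondegenerate form $Q_2$ on $V_2$, and put $Q_u=Q|_{V_1}\oplus u^{-1}Q_2\oplus u^{-2}Q'$. As $u\to\infty$, we have $(U,Q_u)\to\Lambda$ and $u^2\cdot(U,Q_u)\to\Lambda'$. This proves the first claim.

The weights of $\psi$ that occur on one component form an interval, so each gap of a type meets $I$. Conversely, suppose that each gap of $(I,J)$ meets $I$. Take a polarized chain with nodes at the heights in $I$, and a basis $x_1,\dots,x_N$ of $V^*$. For a component with heights $i<i'$, the set $[i,i']\setminus J$ is empty or is an interval $[k,k']$. In the first case put $\psi=0$ on the component. In the second case let $\psi$ be the equivariant section through a Pl\"ucker vector of
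$$\big(\{x_1=\dots=x_k=0\},\ x_{k+1}^2+\dots+x_{k'}^2\big).$$
At a node of height $i\in J$, both branches of $\psi$ vanish. At a node of height $i\notin J$, both are nonzero multiples of $(x_1\wedge\dots\wedge x_i)^{\otimes2}$. So the pieces glue after rescaling, and the first claim gives (ii).
\end{proof}

\begin{rmk}
Condition (ii) cannot be omitted. For $n=3$ and $I=J=\{2\}$, the two components give a double plane and a point of $\PP^3$. Condition (i) does not relate them, and (ii) says that the point lies on the plane.
\end{rmk}

\section{Proof of Theorem A}\label{PROOFA}

\noindent
The main step is to identify the whole stack of quasi-orbits, including its unstable points.

\begin{theorem}\label{STACK}
There is an isomorphism $\cQ_n\cong[Z/\TT]$. The quasi-orbit corresponding to $(s,q)$ has type $I=\{i:s_i=0\}$, $J=\{j:q_j=0\}$.
\end{theorem}

\begin{proof}
Let $(C,L,\psi)$ be a family over $S$, and choose $y_0,\dots,y_N$ as in Lemma \ref{FAMILY}, locally on $S$. Equivariance means that $\psi=\sum y_kq_k$ with $q_k\in W_k\otimes\OO_S$. Since $\psi$ does not vanish at the ends, $q_0$ and $q_N$ are invertible. The conditions $q_0=q_N=1$ then determine $y_0$ and $y_N$. We call a choice of $y_1,\dots,y_n$ a \emph{frame}. Frames form a $\TT$-torsor, and replacing $y_k$ by $c_k^{-1}y_k$ acts on $(s,q)$ as in Section \ref{COX}. By Lemma \ref{FAMILY}, a framed family is determined up to unique isomorphism by $(s,q)$. It remains to show that (i) and (ii) hold if and only if $(s,q)$ satisfies \eqref{REL}.

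Assume (i) and (ii). By \eqref{NAT}, the equation
$$e\circ(w_i\otimes w'_j)=t^{-1}\,(w_{i-1}\otimes w'_{j+1})\circ e$$
holds when $w$ is proportional to $(\wedge^kQ)_k$ and $w'$ is proportional to $(t^k\wedge^kQ)_k$. These points are dense in $\Gamma$, so the equation holds on $\Gamma\cap\{t\ne0\}$. We pull it back to $O_{i-1}\times_SO_j$. There \eqref{RATIO} gives
$$t^{-1}=x/x'=s_i\cdots s_j\,\frac{y_i(x)\,y_j(x')}{y_{i-1}(x)\,y_{j+1}(x')} .$$
The result is \eqref{REL} multiplied by the invertible section $y_i(x)y_j(x')$. Since $O_{i-1}\times_SO_j$ is faithfully flat over $S$, equation \eqref{REL} holds on $S$.

For the converse we may take $S=Z$, with $C$ given by \eqref{CURVE} and $\psi=\sum y_kq_k$. Let $Z^\circ\subset Z$ be the open set where all $s_i$ are invertible. Over $Z^\circ$ the curve is a projective line with coordinate $z$, and $y_k=\sigma_kz^ky_0$. By \eqref{OPEN}, $\psi=y_0\sum z^k\wedge^kq_1$. This is the orbit of the smooth quadric $q_1$, and it satisfies (i) and (ii). By Proposition \ref{COXRING}, $Z$ is integral. Since $C$ and $C^\circ\times_ZC^\circ$ are flat over $Z$, the preimages of $Z^\circ$ are schematically dense in them. So the morphisms in (i) and (ii) factor through $\widehat{\LG}$ and $\Gamma$ everywhere. Finally, $\psi$ does not vanish at the ends because $q_0=q_N=1$.
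\end{proof}

In particular, the automorphism group of a quasi-orbit of type $(I,J)$ is
\begin{equation}\label{AUT}
\{c\in\TT\ :\ c_j=1\text{ for }j\notin J,\quad c_{i-1}c_{i+1}=c_i^2\text{ for }i\notin I\}.
\end{equation}
Let $\omega(I,J)$ be the convex cone spanned by the $E_i$ with $i\notin I$ and the $H_j$ with $j\notin J$. The group \eqref{AUT} is finite exactly when this cone has dimension $n$.

\begin{proof}[Proof of Theorem A]
Consider $D=\sum a_iE_i$ as a character of $\TT$. A point of $Z$ of type $(I,J)$ is semistable in the sense of invariant theory if some monomial in the coordinates, of degree $lD$ with $l>0$, does not vanish at it. This happens exactly when $D\in\omega(I,J)$.

The expressions of $D$ as a real combination of the $E_i$ and the $H_j$ are precisely
$$D=\sum_i\big(a_i-f(i)\big)E_i+\sum_j\big(2f(j)-f(j-1)-f(j+1)\big)H_j,$$
where $f$ is any function on $\{0,\dots,N\}$ with $f(0)=f(N)=0$. Extend $f$ linearly between consecutive integers. The coefficients are nonnegative, and vanish for $i\in I$ and $j\in J$, exactly when $f$ is as in Definition \ref{STAB}. Thus
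\begin{equation}\label{CONE}
\text{the type }(I,J)\text{ is $D$-semistable}\iff D\in\omega(I,J),
\end{equation}
and Theorem \ref{STACK} gives $\cQ_n(D)=[Z^{ss}(D)/\TT]$.

This stack is normal and irreducible because $Z$ is. Since $D$ is effective, all $a_i$ are nonnegative, and the choice $f=0$ shows that $Z^\circ\subset Z^{ss}(D)$. The quotient $Z^\circ/\TT$ is the variety of smooth quadrics. By \cite[Theorem 13.6]{ALP}, the good moduli space of $\cQ_n(D)$ is the GIT quotient $\mathrm{Proj}\big(\bigoplus_lA_{lD}\big)$. This is $X_n(D)$ by Proposition \ref{COXRING}.

Hu and Keel proved that the Mori chambers are the GIT chambers for the action of $\TT$ on the spectrum of the Cox ring \cite[Theorem 2.3 and Proposition 2.9]{HK}; see also \cite[Chapter 3]{ADHL}. That is, their interiors are the connected components of the set of effective classes for which all semistable points have finite stabilizers. Moreover, two such classes lie in the same chamber exactly when they have the same semistable points. For such a class the stack is Deligne--Mumford and the quotient is geometric, which gives the last assertion.
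\end{proof}

If $D$ is ample, then $i\mapsto a_i$ is strictly concave, where $a_0=a_N=0$. A function $f$ as in Definition \ref{STAB} cannot then be linear near a point of $I$. By Proposition \ref{POINTS}, the semistable types are those with $J=\emptyset$, as claimed in the Introduction.

\section{Mori chamber decomposition}\label{WALLS}

\noindent
We identify a linear form $c$ on $\mathrm{Pic}(X_n)_\RR$ with the function on $[0,N]$ that has the values $c(j)=\langle c,H_j\rangle$ and is linear between consecutive integers. Then $\langle c,E_i\rangle\ne0$ exactly when $c$ has a corner at $i$. The \emph{support} of $c$ is the pair
$$\big(\{i:\langle c,E_i\rangle\ne0\},\ \{j:\langle c,H_j\rangle\ne0\}\big).$$
Thus $c$ vanishes on $\omega(I,J)$ exactly when its support is contained in $(I,J)$. The values $c_R(t_i)$ alternate in sign, so the support of $c_R$ is $(I_R,J_R)$.

\begin{lemma}\label{MINIMAL}
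Every linear form $c$ is a linear combination of forms $c_R$ whose supports are contained in the support of $c$.
\end{lemma}

\begin{proof}
By subtracting multiples and inducting on the size of the support, we see that $c$ is a combination of nonzero forms whose supports are minimal and contained in that of $c$. So assume that $c\ne0$ has minimal support.

List the corners of $c$ together with $0$ and $N$. Let $t_1<\dots<t_m$ be a maximal run of consecutive entries at which $c\ne0$, and let $k_0,k_m$ be the two neighboring entries. If we replace $c$ by zero outside $[k_0,k_m]$, we create no new corner. By minimality, $c$ vanishes outside this interval.

Suppose that $c$ has no integer zero between $t_i$ and $t_{i+1}$. Consider the function that equals $c$ on $[0,t_i]$, is linear on $[t_i,t_{i+1}]$, and vanishes on $[t_{i+1},N]$. It is nonzero and has strictly smaller support, a contradiction. So there is an integer zero $k_i$ between $t_i$ and $t_{i+1}$ for each $i$, and $c$ is a multiple of some $c_R$.
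\end{proof}

\begin{proof}[Proof of Theorem B]
Rosaries of every shape exist by Proposition \ref{POINTS}, and $\mathrm{Wall}(R)=\omega(I_R,J_R)$ by \eqref{CONE}. A form that vanishes on this cone is determined by its value at $t_1$. Hence the wall spans the hyperplane $c_R=0$. By Lemma \ref{MINIMAL}, every cone $\omega(I,J)$ of dimension less than $n$ is contained in a wall. So a class lies on a wall exactly when some semistable point has an infinite stabilizer. The description of the chambers now follows from the theorem of Hu and Keel.

There are finitely many cones $\omega=\omega(I,J)$, and they are closed. For $D$ close to $D_0$, therefore, $D\in\omega$ implies $D_0\in\omega$. The two inclusions in the statement say that $c\le0$ on $\omega$, and this implies $D\notin\omega$.

Conversely, suppose that $D_0\in\omega$ and $D\notin\omega$. Since $D$ is close to $D_0$, one of the finitely many inequalities defining $\omega$ gives a form $c'$ with $c'\le0$ on $\omega$ and $\langle c',D_0\rangle=0<\langle c',D\rangle$. Then $D_0$ is a nonnegative combination of classes $E_i,H_j$ on which $c'$ vanishes. So $D_0\in\mathrm{Wall}(R')$ whenever the support of $c_{R'}$ is contained in that of $c'$. By hypothesis this forces $R'=R$. By Lemma \ref{MINIMAL}, $c'$ is a positive multiple of $c$, and so $c\le0$ on $\omega$.
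\end{proof}

\noindent
\textit{Example:} Let $n=3$ and $R=(1,2,3)$, so that $\mathrm{Wall}(R)=\langle H_1,H_3\rangle$. The form $c_R$ is positive on $E_2$ and $H_2$, and negative on $E_1$ and $E_3$. On the ample side we remove the objects with a base point at height $2$. On the other side we remove those with nodes at heights $1$ and $3$. This is the flip of $E_1\cap E_3$ found in \cite{LH}.

\section{Singularities of the models}\label{SING}

\begin{prop}\label{SMOOTHZ}
The variety $Z$ is smooth at a point of type $(I,J)$ if and only if each gap contains exactly one element of $I$, and this element is an endpoint of the gap.
\end{prop}

\begin{proof}
We first split $Z$ at an index $k\notin J$, with $0<k<N$. Let $\widetilde Z(V)$ be defined by \eqref{REL}, with $q_0$ and $q_N$ arbitrary nonzero scalars. Rescaling gives $\widetilde Z(V)\cong Z(V)\times\Gm^2$, where $Z(V)$ is a point if $\dim V=1$. Where all $s_i$ are nonzero, the points of $\widetilde Z(V)$ are given by $q_l=q_0\sigma_l^{-1}\wedge^lQ$, with $Q$ nondegenerate.

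Choose a basis $v_1,\dots,v_N$ of $V$ and put $\xi_l=v_1\wedge\dots\wedge v_l$. Since $W_l$ is irreducible, for a general basis our point satisfies $q_l(\xi_l,\xi_l)\ne0$ for all $l\notin J$. Put $V'=\langle v_1,\dots,v_k\rangle$ and $V''=\langle v_{k+1},\dots,v_N\rangle$. Let $\Omega\subset\widetilde Z(V)$ be the open set where $q_k(\xi_k,\xi_k)\ne0$. We claim that
\begin{equation}\label{SPLIT}
\Omega\cong\Hom(V'',V')\times\mathbb A^1\times\big(\widetilde Z(V')\times_{\Gm}\widetilde Z(V'')\big).
\end{equation}
The coordinate on $\mathbb A^1$ is $s_k$. The last two factors receive $(s_1,\dots,s_{k-1})$ and $(s_{k+1},\dots,s_n)$, and the forms
$$q'_i=q_i|_{\wedge^iV'},\qquad q''_j=q_{k+j}|_{\xi_k\wedge(\wedge^jV'')}.$$
The fiber product imposes $q'_k(\xi_k,\xi_k)=q''_0$. The first factor receives the map $h$ whose graph is the $Q$-orthogonal complement of $V'$. By Cramer's rule, the entries of $h$ are, up to sign, entries of $q_k$ divided by $q_k(\xi_k,\xi_k)$. So all these functions are regular on $\Omega$.

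Where all $s_i$ are nonzero, \eqref{SPLIT} is just the orthogonal decomposition of $Q$. For $h=0$ its inverse is
$$q_l=\bigoplus_{i+j=l}\frac{\sigma_i\sigma_{k+j}}{\sigma_k\sigma_l}\cdot\frac{q'_i\otimes q''_j}{q''_0},$$
and for general $h$ we apply the corresponding unipotent change of basis. The exponent of $s_a$ in $\sigma_l$ is a convex function of $l$, and both $k$ and $l$ lie between $i$ and $k+j$. Since $k+l=i+(k+j)$, the first fraction is a monomial in the $s_a$, and the inverse is regular everywhere. Both sides of \eqref{SPLIT} are integral, so the claim follows.

By the choice of basis, the types in $Z(V')$ and $Z(V'')$ are the parts of $(I,J)$ below and above $k$. By induction we may therefore assume that $J=[1,n]$. Then $q_1=\dots=q_n=0$ and $I\ne\emptyset$.

At such a point, only the equations \eqref{REL} with $i=1$ or $j=n$ can have linear terms, and in these cases $e$ is surjective. The tangent space is thus defined by
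$$dq_l=0\ \ (2\le l\le\min I),\qquad dq_l=0\ \ (\max I\le l\le n-1),\qquad d(s_1\cdots s_n)=0 .$$
If $I=\{1\}$ or $I=\{n\}$, its dimension is $\binom{N+1}{2}+N-2=\dim Z$. Otherwise $n\ge2$, both $dq_1$ and $dq_n$ are free, and its dimension is at least $2\binom{N+1}{2}+N-2$.
\end{proof}

The passage from $Z$ to its quotients is standard in the theory of Cox rings \cite[\S3.3]{ADHL}.

\begin{lemma}\label{PURITY}
Let $D$ lie in the interior of a Mori chamber. Then $X_n(D)$ is smooth if and only if $Z^{ss}(D)$ is smooth and all $D$-semistable quasi-orbits have trivial automorphism group. In this case $\cQ_n(D)\cong X_n(D)$.
\end{lemma}

\begin{proof}
The conditions are clearly sufficient, and they give the last assertion. Suppose that $X_n(D)$ is smooth, and let $z$ be a semistable point with finite stabilizer $G$. Luna's slice theorem \cite{LUNA} gives a normal affine $G$-variety $\Sigma\ni z$ and \'etale maps $\TT\times^G\Sigma\to Z$ and $\Sigma/G\to X_n(D)$. Since $\TT$ acts freely on $\widehat X_n$, the map $\Sigma\to\Sigma/G$ is \'etale in codimension one. By purity of the branch locus it is \'etale. Hence $\Sigma$ is smooth. The group $G$ fixes $z$ and acts generically freely, so it is trivial.
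\end{proof}

\section{Proof of Theorem C}\label{PROOFC}

\noindent
A smooth birational model is $\QQ$-factorial, so it is the model of all rational classes in the interior of one Mori chamber \cite[Proposition 1.11]{HK}. We may therefore assume that $D$ is \emph{general}. By this we mean that it avoids a suitable finite set of hyperplanes, which includes all those spanned by classes $E_i$ and $H_j$. The criteria of the previous sections are symmetric under $i\mapsto N-i$.

For $1\le p<r\le n$, put $T=\{1,n\}\cup[p+1,r-1]$. The classes $H_p,\dots,H_r$ and the $E_i$ with $i\notin T$ form a basis of the Picard group. We will consider divisors of the form
\begin{equation}\label{FORM}
D=M+\sum_{i\notin T}b_iE_i,\qquad M=\sum_{j=p}^rd_jH_j,\qquad b_i>0 .
\end{equation}
Write $D=\sum a_iE_i$ and $M=\sum m_iE_i$. Put $m_0=m_N=0$, and $d_j=0$ for $j\notin[p,r]$. Then $d_j=2m_j-m_{j-1}-m_{j+1}$ for $1\le j\le n$. So \eqref{FORM} says that $m$ is linear on $[0,p]$ and on $[r,N]$, that $a_i=m_i$ for $i\in T$, and that $a_i>m_i$ for $i\notin T$.

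\begin{prop}\label{NEC}
Let $D$ be general and effective, and suppose that $X_n(D)$ is smooth. Then either this model is $X_n(H_1)$ or $X_n(H_n)$, or $D$ has the form \eqref{FORM} with $M\in K_{p,r}$ for some $p<r$.
\end{prop}

\begin{proof}
A \emph{tent} at $i$ is a nonnegative function that vanishes at $0$ and $N$ and is linear on $[0,i]$ and on $[i,N]$. Its values are the coefficients of a multiple of $H_i$ in the basis $E_1,\dots,E_n$. Let $f_i$ be the largest tent at $i$ with $f_i(j)\le a_j$ for all $j$, and put $m_i=f_i(i)$. Since $D$ is general, equality holds for exactly one index $j=\theta(i)$.

Suppose that $t=\theta(i)<i$. Then $f_i$ shows that the type $(\{t\},[1,i-1])$ is semistable. If $\zeta^t=1$, then $c_j=\zeta^{\min(j,t)}$ belongs to the group \eqref{AUT}. Lemma \ref{PURITY} forces $t=1$. By symmetry, $\theta(i)\in\{1,i,n\}$ for all $i$.

For $j<i$, the tent at $j$ of height $f_i(j)$ lies below $f_i$. It follows that $m_i/i$ is nonincreasing, and that $\theta(i)=1$ implies $\theta(j)=1$. Symmetrically, $m_i/(N-i)$ is nondecreasing, and $\theta(j)=n$ implies $\theta(i)=n$.

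If $\theta(1)=n$, then $D$ is a positive combination of $H_1,E_1,\dots,E_{n-1}$. These $E_i$ are exceptional over $\PP(W_1)$, so the model is $X_n(H_1)$. Likewise $\theta(n)=1$ gives $X_n(H_n)$. In the remaining case there are $p<r$ such that $\theta=1$ on $[1,p]$, $\theta=n$ on $[r,n]$, and $\theta(i)=i$ in between. So $D$ has the form \eqref{FORM} with $M=\sum m_iE_i$. The two monotonicity properties give $d_p,d_r\ge0$.

We will use the following construction. Let $1\le k<k'\le n$, and let $\ell$ be a linear function with $\ell\le m$ on $[k,k']$, with equality at two indices. The monotonicity properties give $\ell(0),\ell(N)\ge0$. Let $f$ be the continuous function that equals $\ell$ on $[k,k']$, vanishes at $0$ and $N$, and is linear on $[0,k]$ and $[k',N]$. Then $f$ is concave, and the same properties give $f\le m$.

Suppose that $d_t<0$ and $d_{t+1}<0$, so that $p<t<t+1<r$. The line that agrees with $m$ at $t$ and $t+1$ lies below $m$ on $[t-1,t+2]$. The construction shows that the type $I=J=\{t,t+1\}$ is semistable. This contradicts Proposition \ref{SMOOTHZ} and Lemma \ref{PURITY}. So no two consecutive $d_j$ are negative.

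Next suppose that $d_t<0$ and $d_{t-1}+2d_t<0$. We have $t\ge3$, because $d_1+2d_2=3m_2-2m_3\ge0$. Put $k=t-2$, and let $\ell$ agree with $m$ at $k$ and $t$. Then
$$m_{t-1}-\ell(t-1)=\tfrac12d_{t-1}\ge0,\qquad m_{t+1}-\ell(t+1)=-\tfrac12(d_{t-1}+2d_t)>0 .$$
The construction on $[k,t+1]$ gives a semistable type, namely
$$\big(\{k,t\},\{t-1,t\}\big)\ \text{ if }k>p,\qquad\big(\{1,t\},[1,t]\setminus\{k\}\big)\ \text{ if }k\le p .$$
In the second case we use $f(1)=m_k/k=a_1$. In both cases, setting $c_j=(-1)^{j-k}$ for $j\in J$ gives a nontrivial element of \eqref{AUT}. This contradicts Lemma \ref{PURITY}. By symmetry, $d_t<0$ implies $d_{t\pm1}+2d_t\ge0$, and so $M\in K_{p,r}$.
\end{proof}

Now let $D$ be general of the form \eqref{FORM}, with $M\in K_{p,r}$. All inequalities defining $K_{p,r}$ are then strict, and $d_j\ne0$ for $p\le j\le r$. The set $B=\{t:d_t<0\}$ lies in $[p+1,r-1]$ and contains no two consecutive indices. Consider the polyhedron
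$$\Pi(M)=\big\{x\in\RR^{[p,r]\setminus B}\ :\ x_k\ge0\ \text{ for all }k,\quad x_{t-1}+x_{t+1}\ge-d_t\ \text{ for }t\in B\big\}.$$
The \emph{pattern} of a polyhedron given by a list of inequalities is the collection of sublists that become equalities simultaneously at some point of it.

\begin{prop}\label{SUFF}
For such $D$, the model $X_n(D)=X_n(M)$ is smooth. Two such divisors lie in the same Mori chamber if and only if they have the same $p$, $r$, $B$ and the same pattern of $\Pi(M)$.
\end{prop}

\begin{proof}
Let $f\le a$ be concave with $f(0)=f(N)=0$. For $j\le p$ we have $f(j)\le jf(1)\le m_j$, and similarly for $j\ge r$. So $f\le m$. By \eqref{SECTIONS}, sufficiently divisible multiples of $D$ and $M$ have the same sections, so $X_n(D)=X_n(M)$. Writing $x=m-f$, we find that a type $(I,J)$ is semistable exactly when $I\subset T$ and there is $x$, with $x_0=x_N=0$, such that
\begin{equation}\label{LP}
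\begin{aligned}
x_i&\ge0,&&\text{with equality for }i\in I,\\
u_j:=d_j-2x_j+x_{j-1}+x_{j+1}&\ge0,&&\text{with equality for }j\in J.
\end{aligned}
\end{equation}

Let us find the gaps of a semistable type. Each contains some $t\in I\subset T$. If $p<t<r$, then $x_t=u_t=0$, so $x_{t-1}+x_{t+1}=-d_t$. Hence $t\in B$ and
$$u_{t\pm1}\ge d_{t\pm1}-2x_{t\pm1}\ge d_{t\pm1}+2d_t>0 ,$$
so the gap is $\{t\}$. If $t=1$, then the gap is some $[1,k-1]$, and $f(j)=jm_1$ for $j\le k$. Since $m_{p+1}=(p+1)m_1-d_p$ and $d_p>0$, we get $k\le p$. So the gap contains no other element of $I$. The case $t=n$ is symmetric. By Proposition \ref{SMOOTHZ}, $Z^{ss}(D)$ is smooth.

Consider next the group \eqref{AUT}. On a gap $[1,k-1]$, the equations with $1<i<k$ say that $c_j=c_{k-1}^{k-j}$, and symmetrically at the other end. So each gap contributes one parameter. The remaining equations are $c_{i-1}c_{i+1}=1$, for $i\notin I\cup J$. Each of them is empty, or sets one parameter equal to $1$, or makes the parameters of two neighboring gaps inverse to each other. The group is therefore a torus. It is finite because $D$ is general, so it is trivial. By Lemma \ref{PURITY}, $X_n(D)$ is smooth.

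It remains to determine the semistable types. Let $(I,J)$ be a type with $I\subset T$ whose gaps have the forms just found. Let $P\subset[p,r]\setminus B$ consist of the elements of $I\setminus B$ strictly between $p$ and $r$, of $p$ if $1\in I$ and $[1,p-1]\subset J$, and of $r$ if $n\in I$ and $[r+1,n]\subset J$. We claim that $(I,J)$ is semistable exactly when some $x\in\Pi(M)$ satisfies
\begin{equation}\label{TIGHT}
x_k=0\quad(k\in P),\qquad x_{t-1}+x_{t+1}=-d_t\quad(t\in J\cap B).
\end{equation}

A solution of \eqref{LP} restricts to such a point, because $J\cap B\subset I$, and because $p\in P$ implies $f(p)=pm_1=m_p$, and similarly for $r$. Conversely, given such a point, replace each $x_k$ by the minimum of $x_k$ and $\max(0,-d_{k-1},-d_{k+1})$. The new point lies in $\Pi(M)$ and still satisfies \eqref{TIGHT}. Since $M\in K_{p,r}$, it also satisfies $2x_k\le d_k$. Extend it by zero to the other indices. Then $u_j\ge0$ for $j\in[p,r]$, with equality on $J\cap B$. Outside $[p,r]$ all $u_j$ vanish, except possibly $u_{p-1}=x_p$ and $u_{r+1}=x_r$. If $p-1\in J$, then $p\in P$, and similarly for $r$. So \eqref{LP} holds, and the claim follows.

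Thus $p$, $r$, $B$ and the pattern determine the semistable types. Conversely, $p$ is the largest $k$ for which $(\{1\},[1,k-1])$ is semistable, and $r$ is recovered symmetrically. The set $B$ consists of the $t\in[p+1,r-1]$ for which $(\{t\},\{t\})$ is semistable. Every set of equalities for $\Pi(M)$ has the form \eqref{TIGHT} for some type, so the pattern is recovered as well.
\end{proof}

\begin{lemma}\label{CATALAN}
As $w$ runs over the general points of $\RR_{>0}^l$, the polyhedra
$$\Pi_l=\{(x_0,\dots,x_l)\ :\ x_i\ge0,\quad x_{i-1}+x_i\ge w_i\}$$
have exactly $\frac1{l+1}\binom{2l}{l}$ patterns.
\end{lemma}

\begin{proof}
Define finite sets by $\Xi_0=\{0\}$ and
$$\Xi_i=\{0\}\cup\{w_i-\xi:\xi\in\Xi_{i-1},\ \xi<w_i\}.$$
For general $w$ we have $w_i\notin\Xi_{i-1}$. Let $j_i=|\Xi_i|-1$ be the number of elements of $\Xi_{i-1}$ that are less than $w_i$. The sequences $(j_1,\dots,j_l)$ that occur are those with $j_1=1$ and $1\le j_{i+1}\le j_i+1$, and each occurs on an open set of vectors $w$. These sequences record the heights reached by the up-steps of a Dyck path, so there are $\frac1{l+1}\binom{2l}{l}$ of them.

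We prove the following three statements by induction on $l$; they are clear for $l=0$.
\begin{itemize}
\item[(1)] On each nonempty face of $\Pi_l$, the range of $x_l$ is an interval with endpoints in $\Xi_l\cup\{\infty\}$. Every element of $\Xi_l$ occurs as a left endpoint.
\item[(2)] The sequence determines the pattern, and also the positions of these endpoints in the ordered set $\Xi_l\cup\{\infty\}$.
\item[(3)] The pattern determines the sequence.
\end{itemize}
Fix a set of equalities that defines a nonempty face of $\Pi_{l-1}$, on which $x_{l-1}$ ranges from $\alpha$ to $\beta$. Put $\gamma=\max(0,w_l-\beta)$. There are four ways to extend this set to $\Pi_l$:
$$
\begin{array}{l|l|l}
\text{equalities added}&\text{the face is nonempty}&\text{range of }x_l\\ \hline
\text{none}&\text{always}&[\gamma,\infty)\\
x_l=0&\text{iff }w_l<\beta&\{0\}\\
x_{l-1}+x_l=w_l&\text{iff }\alpha<w_l&[\gamma,w_l-\alpha]\\
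\text{both}&\text{iff }\alpha<w_l<\beta&\{0\}
\end{array}
$$
This gives (1) and (2). By the first row, the pattern of $\Pi_l$ determines that of $\Pi_{l-1}$, hence $j_1,\dots,j_{l-1}$ and the positions of all the $\alpha$. The third row then determines $j_l$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem C]
Propositions \ref{NEC} and \ref{SUFF} give the list of smooth models. They are fine moduli spaces by Lemma \ref{PURITY}. The model of a divisor as in Proposition \ref{SUFF} contracts $E_i$ exactly when the type $(\{i\},\emptyset)$ is unstable, that is, when $i\notin T$. In particular it contracts neither $E_1$ nor $E_n$, so it differs from the two projective spaces. It is a small modification exactly when $(p,r)=(1,n)$. Taking closures gives the statement about nef cones.

Fix $p<r$ and put $k=r-p$. A choice of $B$ is the same as a division of $[p,r]$ into consecutive intervals of odd sizes $2l_1+1,\dots,2l_h+1$, with $B$ occupying the even positions of each interval. The polyhedron $\Pi(M)$ is the product of the corresponding $\Pi_{l_i}$. Every choice of $B$ and of the numbers $-d_t>0$ occurs in $K_{p,r}$, since the other $d_j$ can be taken large.

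By Proposition \ref{SUFF} and Lemma \ref{CATALAN}, the models for $(p,r)$ are therefore in bijection with the sequences of Dyck paths of lengths $2l_1,\dots,2l_h$, where $\sum(2l_i+1)=k+1$. Join consecutive paths by an up-step. This gives each path of $k$ steps $\pm1$ that starts at $0$ and stays nonnegative exactly once. By the reflection principle, there are $\binom{k}{\lfloor k/2\rfloor}$ such paths. Since there are $n-k$ pairs $(p,r)$ with $r-p=k$, both counts follow.
\end{proof}

\noindent
\textit{Example:} For $n=3$, the cone $K_{1,3}$ is the movable cone, and it gives $X_3$ and $X_3^+$. The cones $K_{1,2}$ and $K_{2,3}$ give the blowups of $\PP^9$ and $\PP^{9*}$ along the Veronese threefold. With $\PP^9$ and $\PP^{9*}$, these account for six of the nine Mori chambers. The other three models are singular.

\section{Historical Remarks and Future Work}\label{HIST}

\noindent
Thaddeus \cite{THA} showed that $X_n$ is the Hilbert quotient of $\LG$ by $\Gm$, and also the inverse limit of its GIT quotients. Related blowups of $\LG$ are studied by Fang, Massarenti and Wu \cite{FMW}. That every model of a Mori dream space is a torus quotient of the spectrum of its Cox ring is due to Hu and Keel \cite{HK}. The new ingredient in Theorem A is Theorem \ref{STACK}, which gives this spectrum a moduli interpretation. The types in Proposition \ref{POINTS} are the analogues of Vinberg's essential pairs \cite{VIN}. The word rosary is borrowed from Hassett and Hyeon \cite{HH}, whose rosaries also carry a $\Gm$-action with alternating weights.

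\medskip
The models of $X_n$ are spherical varieties, so the smoothness of any one of them can also be tested with the criteria of Camus and Gagliardi \cite{GAG}. For group compactifications in the projective spaces of simple modules, the smooth cases are classified in \cite{BGMR}. We do not know of an earlier classification or count of the smooth models of $X_n$.

\medskip
Martens and Thaddeus \cite{MT} realized the toroidal compactifications of a reductive group as moduli spaces of bundles on chains. Their family is defined over an open subset of the Vinberg monoid, and Martens \cite{MAR} asks for a moduli interpretation of the whole monoid. Our argument gives one for $SL_N$. Replace $V^*$ by a second $N$-dimensional space $V'$ with a volume form, $\LG$ by the Grassmannian of $N$-planes in $V\oplus V'$, and $W_k$ by $\Hom(\wedge^kV,\wedge^kV')$. Add to \eqref{REL} the same equations for the transposes of the $q_k$. The proof of Proposition \ref{COXRING} applies, with Howe duality used separately for $V^*$ and $V'$, and so does the proof of Theorem \ref{STACK}. Hence framed quasi-orbits in the Grassmannian are represented by the spectrum of the Cox ring of the space of complete collineations. This is the Vinberg monoid of $SL_N$ by \cite[Example 3.2.4]{BRI}.

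\medskip
We leave two questions open. The first is whether quasi-orbits have an analogue for symmetric varieties whose restricted root system is not of type $A$. The second comes from the construction of $X_3^+$ in \cite{LH}, which uses the Hilbert scheme of conics in $\mathbb G(1,3)$. We do not know which models of $X_n$ arise in a similar way from Hilbert schemes of the Fano schemes of quadrics.

\end{document}
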